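\documentclass[letterpaper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{An Approximation Scheme for Right-Sizing Data Centers with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To right-size a data center is to decide how many servers are active at each time, so that the energy for running them plus the cost of powering them up is minimal. If all work has to be served on arrival, an optimal solution can be found in polynomial time, as shown by Albers and Quedenfeld. We study the case that work may be deferred: the input consists of preemptive jobs with release times, deadlines and sizes. This is the multiprocessor power-down problem. It is solvable in polynomial time on one server. For several servers, its complexity has been open, and the best approximation factor known was~2.

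In this paper, we determine the approximability of the problem. Our main result is a polynomial-time approximation scheme. The number of servers is part of the input, all numbers are encoded in binary, and neither extra servers nor extra speed are used. We complement this by showing that the problem is NP-hard on two servers and that, unless $\mathrm{P}=\mathrm{NP}$, it has no fully polynomial-time approximation scheme on three or more servers.
\end{abstract}

\section{Introduction}

A server that is switched on but idle draws a large share of its peak power, and waking up a sleeping server is expensive as well. Right-sizing algorithms balance these two costs. The standard model assumes that the load of a time step is served in that step. Batch jobs, however, only have to be finished by a deadline. They can fill the valleys between load peaks, or be bundled so that one power-up serves many of them. The decisions in distant time steps are then coupled through the jobs.

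\medskip\noindent{\bf Problem Formulation.}
A data center has $m$ identical servers. Time is divided into slots $t=1,\dots,T$, where slot $t$ is the interval $[t-1,t)$. There are $n$ jobs. Job $j$ has a release time $r_j$, a deadline $d_j$ and a size $p_j\ge1$, all of them integers. Its \emph{window} is $I_j=[r_j,d_j)$. A \emph{profile} $x=(x_1,\dots,x_T)$ with $x_t\in\{0,\dots,m\}$ gives the number of active servers in each slot. It is \emph{feasible} if every job $j$ can be assigned to $p_j$ distinct slots of its window such that slot $t$ receives at most $x_t$ jobs. So jobs may be preempted and migrated, but no job runs on two servers at once. Given a switching cost $\beta>0$, we seek a feasible profile that minimizes
\begin{equation}\label{eq:cost}
C(x)=\sum_{t=1}^T x_t+\beta\sum_{t=1}^T(x_t-x_{t-1})^+ ,\qquad x_0=0 .
\end{equation}
All numbers are given in binary, and a profile is output as the list of its changes. We write $\OPT$ for the optimal cost and $P=\sum_jp_j\le\OPT$ for the total size.

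\medskip\noindent{\bf Previous Work.}
Lin, Wierman, Andrew and Thereska~\cite{LWAT} introduced right-sizing with a convex operating cost $f_t(x_t)$ for each slot. Albers and Quedenfeld~\cite{AQ18} solved the version with integral $x_t$ in $\Oh(T\log m)$ time and determined its deterministic and randomized competitive ratios. Heterogeneous servers are treated in~\cite{A17,AQ21}. In all these papers the work of a slot cannot be moved. If every window is a single slot, our problem is the special case of their model in which $f_t(x)=x$ when $x$ covers the demand, and $f_t(x)=\infty$ otherwise.

Power-down scheduling with deadlines was highlighted as an open problem by Irani and Pruhs~\cite{IP}. For one server, Baptiste~\cite{B06} gave a polynomial algorithm for jobs of unit size, and Baptiste, Chrobak and D\"urr~\cite{BCD} extended it to arbitrary sizes. Demaine et al.~\cite{DGHSZ} solved the case of unit sizes on several servers. For the general problem, Antoniadis, Garg, Kumar and Kumar~\cite{AGKK} found the first constant approximation factor, namely~3. Antoniadis, Kumar and Kumar~\cite{AKK} improved it to~2, and Bidlingmaier~\cite{Bid} analyzed a greedy algorithm of cost at most $2\,\OPT+P$. To our knowledge, no factor below~2 and no hardness result were known.

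\medskip\noindent{\bf Our Contribution.}
We show that for every fixed $\epsilon>0$, a feasible profile of cost at most $(1+\epsilon)\OPT$ can be computed in polynomial time (Theorem~\ref{thm:ptas}).

Section~\ref{sec:prelim} reduces the problem to instances with polynomially many slots and bounded switching cost. It also proves a lemma used throughout: if a small amount of spare capacity is spread over the horizon, then jobs that are small compared to their windows behave like a divisible fluid. The rest of the algorithm depends on whether $m$ exceeds a constant $m_0(\epsilon)$.

Section~\ref{sec:many} handles $m\ge m_0$. We solve a linear program that mixes local solutions. Where many servers are active, the mixture can be rounded up. Elsewhere we select single local solutions, and the resulting errors are absorbed by servers that are still asleep.

Section~\ref{sec:few} handles $m<m_0$. Now there may be no sleeping server, and chains of tight jobs can pass an arbitrarily small error across the whole horizon. We use a dynamic program. Its states are few for two reasons. Each point in time is crossed by only constantly many jobs that cannot be treated as a fluid. Moreover, for each such job, one additional server in one well-chosen slot creates enough freedom to round the work done so far to $\Oh(\log n)$ significant bits, without any loss of feasibility.

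In Section~\ref{sec:lower}, we prove that the problem is NP-hard for $m=2$ and has no fully polynomial-time approximation scheme for any $m\ge3$, unless $\mathrm{P}=\mathrm{NP}$.

We use several known tools: the flow formulation of Horn~\cite{Horn}, the wrap-around rule of McNaughton~\cite{McN}, shifting~\cite{HM}, the rounding of basic solutions~\cite{LST}, and geometrically spaced checkpoints as in exponential histograms~\cite{DGIM}. Giving up a largest contributor in order to round the remaining ones is an idea that appears, for example, in work on demand matching~\cite{AF}. Our reductions encode a knapsack problem with two constraints, in the spirit of~\cite{MC}.

\section{Preliminaries}\label{sec:prelim}

We assume that the instance has a feasible profile and that $m\le n$. Let $1/\epsilon$ be a sufficiently large integer and put $\delta=\epsilon^2$. We aim at the factor $1+\Oh(\epsilon)$. Constants hidden in $\Oh(\cdot)$ are absolute, unless we are counting states or running time.

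\subsection{Notation and feasibility}

We regard profiles as step functions of time, and we also use profiles with real values. For a step function $c\ge0$ and a set $S$ of times, let $c(S)=\int_Sc$, and let $|S|$ be the length of $S$. The sum $\sum_tx_t$ is the number of \emph{server-slots} of $x$. Adding one server-slot raises the cost by at most $1+\beta$.

A \emph{schedule} gives each job $j$ a piecewise constant rate in $[0,1]$ that vanishes outside $I_j$. Its \emph{load} is the sum of the rates. Amounts $a_j\le p_j$ \emph{fit into} $c$ if some schedule with load at most $c$ processes $a_j$ units of every job $j$. This is a flow problem between jobs and time intervals~\cite{Horn}. By the integrality of flows, a profile is feasible if and only if the sizes $p_j$ fit into it. By the max-flow min-cut theorem, amounts $a_j$ fit into $c$ if and only if
\begin{equation}\label{eq:cut}
\sum_j\bigl(a_j-|I_j\setminus S|\bigr)^+\le c(S)\qquad\text{for every finite union $S$ of intervals.}
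\end{equation}

The \emph{even profile} of volume $V\le m\ell$ on $\ell$ slots is the non-increasing integral profile with $\lceil V\rceil$ server-slots whose values differ by at most one. We need three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item If some jobs are available throughout an interval of length $\ell$, then amounts $a_j\le\ell$ can be processed by filling one server after the other~\cite{McN}. In particular, on $\ell$ slots they fit into the even profile of any volume $V\ge\sum_ja_j$.
\item Replacing a profile by its average on an interval of slots does not increase its cost.
\item A finite family of intervals has a subfamily with the same union that covers each point at most twice.
\end{enumerate}

The following lemma says that for small jobs it is enough to compare volumes, provided that there is a margin.

\begin{lemma}\label{lem:fluid}
Let $0\le c\le K$ be a step function and $\mu$ a finite measure. Consider a set of jobs with amounts $a_j\le\mu(I_j)/(2K)$. Suppose that for every interval $U$ that is a union of windows of these jobs,
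\begin{enumerate}[label=(\alph*)]
\item $\sum_{j:I_j\subseteq U}a_j+\mu(U)\le c(U)$, or
\item the amounts of the jobs with $I_j\subseteq U$ fit into $c$.
\end{enumerate}
Then all amounts fit into $c$.
\end{lemma}

\begin{proof}
Fix $S$. Only jobs with $a_j>|I_j\setminus S|$ contribute to the left side of~\eqref{eq:cut}. Let $U$ be a connected component of the union of their windows. It suffices to bound the contribution of the jobs in $U$ by $c(S\cap U)$. In case~(b), this is~\eqref{eq:cut} for the set $S\cap U$. In case~(a), cover $U$ by windows of contributing jobs as in~(F3). Summing over this cover gives $|U\setminus S|\le\sum_ja_j\le\mu(U)/K$. Hence $c(S\cap U)\ge c(U)-\mu(U)\ge\sum_{j:I_j\subseteq U}a_j$.
\end{proof}

\subsection{Normalization}

An instance is \emph{normalized} if $\beta\le1/\epsilon$, $T=\Oh(n^3/\epsilon^2)$, and no window meets the first or the last slot. In a normalized instance the numbers $r_j,d_j,p_j$ may be multiples of $1/g$, for an integer $g$ given in binary. A profile is still integral and constant on each slot, and it is feasible if the sizes fit into it.

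\begin{lemma}\label{lem:normal}
A polynomial-time $(1+\Oh(\epsilon))$-approximation for normalized instances yields one for all instances.
\end{lemma}

\begin{proof}
The release times and deadlines divide the relevant part of the horizon into fewer than $2n$ elementary intervals.

Suppose first that $P\ge n(1+\beta)/\epsilon$. By linear programming, find a cheapest real profile $y\le m$ that is constant on every elementary interval and into which the sizes fit. By~(F2), $C(y)\le\OPT$. On every elementary interval, replace $y$ by the even profile of the same volume. The result is feasible by~(F1), and the cost grows by $\Oh(n(1+\beta))=\Oh(\epsilon)\OPT$.

Now let $P<n(1+\beta)/\epsilon$. Even profiles show that $\OPT\le W:=P+2nm\beta=\Oh(n^2(1+\beta)/\epsilon)$. Shorten every elementary interval that has more than $\lfloor2W\rfloor+1$ slots to this length. This does not increase the optimum, since we can delete slots in which an optimal profile is zero. Conversely, a profile of cost at most $2W$ is zero in some slot of every shortened interval, and there the deleted slots can be reinserted for free.

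Let $g=\lceil\epsilon\beta\rceil$. Extend every active period of every server to the nearest multiples of $g$ on both sides. This costs at most $2(g-1)\le2\epsilon\beta$ per power-up. So we lose a factor of at most $1+2\epsilon$ if profiles may change only at multiples of $g$. Finally, divide all times, all sizes and $\beta$ by $g$, and add an empty slot at both ends. The new switching cost is at most $1/\epsilon$, and there are $\Oh(nW/g+n)=\Oh(n^3/\epsilon^2)$ slots.
\end{proof}

In Sections~\ref{sec:many} and~\ref{sec:few} the instance is normalized. Thus $\Oh(\delta)\OPT$ additional server-slots cost only $\Oh(\epsilon)\OPT$. We fix an optimal profile $x^*$, which is zero in the first and the last slot. The integers, release times and deadlines divide the horizon into intervals that we call \emph{atoms}.

\section{Data centers with many servers}\label{sec:many}

\subsection{Cells}

The horizon may be much longer than $\OPT$. We therefore group the slots into $\Oh(\OPT)$ cells.

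Compute greedily a smallest set of slots such that every window overlaps one of them. These slots are \emph{special}. There are at most $\OPT$ of them, because the slots with $x^*_t>0$ form such a set. A slot $t$ is also special if the integer part of $\sum_{r_j<t}p_j$ or of $\sum_{d_j\le t}p_j$ is larger than it is for $t-1$. This adds at most $2P$ slots. A \emph{gap} is a maximal run of slots that are not special. A \emph{cell} is a special slot or a gap. There are at most $7\,\OPT$ cells.

No window is contained in a gap. The jobs whose window meets a gap without containing it are called \emph{partial} for this gap. Their total size is less than~2.

For a profile on an interval of slots, $C$ denotes the cost when starting with no active server. The next lemma rounds a real profile at a constant loss per cell.

\begin{lemma}\label{lem:round}
Let $y$ be a real profile with values in $[0,m]$ on at most $M$ consecutive cells. In polynomial time we can compute an integral profile $x\le m$ on these cells with $\Oh(M)$ changes and $C(x)\le C(y)+\Oh((1+\beta)M)$, such that all amounts that fit into $y$ fit into $x$. In the first and the last slot, $x_t\le y_t+2$.
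\end{lemma}

\begin{proof}
In a gap with more than eight slots, call the first four and the last four slots the \emph{ends}, and the rest the \emph{middle}. On each middle, let $x$ be the even profile with the volume of $y$. In all other slots, let $x_t=\min\{m,\lceil y_t\rceil+1\}$. If we average $y$ on each middle, its cost does not grow, by~(F2). The averaged profile has $\Oh(M)$ changes, differs from $x$ by at most~2 in each slot, and has only $\Oh(M)$ server-slots fewer. This gives the cost bound.

Take a schedule with load at most $y$. By applying (F1) to each atom, we may assume that all rates are 0 or 1 and that at most $\lceil y_t\rceil$ jobs run at any instant of slot $t$. Consider a gap with a middle. A partial job that runs in the middle is available throughout one of the ends. In each end, the instants at which no partial job runs have total length at least~2. So we can match each pair of a partial job $j$ and an instant $\theta$ of the middle at which it runs to such an instant $\theta'\in I_j$, injectively and preserving length.

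If fewer than $m$ jobs run at $\theta'$, move $j$ from $\theta$ to $\theta'$. Otherwise $m$ jobs run at $\theta'$, and their windows contain the gap. One of them does not run at $\theta$, and we swap it with $j$. After all these moves, the load in the ends is at most $x$. The work in the middle has not grown and belongs to jobs that are available throughout. By~(F1), it fits into $x$.
\end{proof}

\subsection{Algorithm}

For an integer $M$, let
\[
H=M/\delta,\qquad K=H/\delta+1,\qquad \Lambda=4KM/\delta^2 .
\]
Let $M_1=1/\delta$, and let $M_{i+1}$ be the value of $2(\Lambda+2)M$ for $M=M_i$. Let $m_0$ be the value of $4K$ for $M=M_{1/\delta}$. It depends only on $\epsilon$. In this section we assume $m\ge m_0$. We also assume $\OPT\ge m_0$, since all profiles with at most $m_0$ server-slots can be tested in polynomial time.

For each $M\in\{M_1,\dots,M_{1/\delta}\}$ and each of the $M$ offsets, we cut the sequence of cells after every $M$-th cell. The parts are called \emph{segments}, and the first and the last slot of a segment are its \emph{border slots}. The number of segments is $k=\Oh(\OPT/M)$. We run the four steps below for every choice and return the cheapest result.

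Let $k_j$ be the number of segments contained in $I_j$. Job $j$ is \emph{internal} if $I_j$ lies within one segment, \emph{long} if $k_j\ge\Lambda$, and \emph{exceptional} otherwise.

\medskip\noindent{\bf Step 1: Linear program.}
An \emph{option} for a segment $Q$ is an integral profile on $Q$ with at most $c_0M/\delta$ changes, where $c_0\ge1$ is the constant in the bound on the changes in Lemma~\ref{lem:round}. There are polynomially many options. For each segment $Q$ and option $x$, the program has a weight $w_{Q,x}\ge0$. For each atom $e\subseteq Q\cap I_j$, it has an amount $a_{Q,x,j,e}\ge0$. The constraints are
\[
\sum_xw_{Q,x}=1,\qquad a_{Q,x,j,e}\le w_{Q,x}|e|,\qquad \sum_ja_{Q,x,j,e}\le w_{Q,x}\,x(e),\qquad \sum_{Q,x,e}a_{Q,x,j,e}=p_j,
\]
and $\sum_ea_{Q,x,j,e}=w_{Q,x}\,p_j$ whenever $I_j\subseteq Q$. We minimize
\[
\sum_{Q,x}w_{Q,x}\Bigl(C(x)+(1+\beta)\sum_{t\text{ border slot of }Q}x_t\Bigr).
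\]
Dividing the amounts by $w_{Q,x}$ gives each option of positive weight its own schedule, and this schedule completes all internal jobs of $Q$. The weighted averages of the options and of their schedules are the \emph{mean profile} $y$ and the \emph{mean schedule}.

\medskip\noindent{\bf Step 2: New weights.}
A segment $Q$ is \emph{heavy} if $y(Q)>H$, and \emph{light} otherwise. A long job $j$ is \emph{shielded} if its window contains fewer than $\delta k_j$ light segments. A long job that is not shielded is \emph{large} if $p_j\ge\delta k_j/(4K)$, and \emph{small} otherwise. A light segment is \emph{frozen} if it meets the window of a shielded job.

Divide the segments into \emph{groups} of $1/\delta$ consecutive ones. We change the weights in the light segments that are not frozen. Only options of positive weight are used, and each keeps its schedule. The new weights are a basic solution of the linear system which demands that they are non-negative, that they sum to~1 in each segment, and that the following weighted sums stay the same:
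\begin{itemize}
\item the total cost $\sum w_{Q,x}C(x)$;
\item for each large job, the amount processed;
\item for each group, the number of server-slots and the total amount of small jobs processed.
\end{itemize}
A segment whose weights were recomputed is \emph{mixed} if it still has two options of positive weight. Let $y'$ be the mean profile for the new weights.

\medskip\noindent{\bf Step 3: Extra servers.}
In every light segment $Q$ we add the following servers to $y'$. The result is called $z$.
\begin{enumerate}[label=(\roman*)]
\item We add one server in the first slot.
\item We add $\lceil y_t\rceil$ servers in each border slot $t$.
\item Let $j$ be an exceptional job with $|I_j\cap Q|\ge1$, and let $a_j$ be its amount in $Q$ in the mean schedule of Step~1. Since $j$ is not internal, $I_j\cap Q$ contains an interval of length $\max\{1,a_j\}$ at one end of $Q$. We run $j$ there at rate $\min\{1,a_j\}$. In each slot, we add the maximum load of these jobs, rounded up.
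\end{enumerate}

\noindent{\bf Step 4: Rounding.}
We apply Lemma~\ref{lem:round} to $z$ on every heavy, frozen or mixed segment. On all other segments, $z$ is already integral.

\subsection{Analysis}

First, we show that the output is feasible for every choice of $M$ and the offset.

\begin{lemma}\label{lem:manyfeasible}
We have $z\le m$, and the sizes of all jobs fit into $z$.
\end{lemma}

\begin{proof}
On heavy segments, $z=y\le m$. The light segments of a group contain at most $H/\delta$ server-slots of $y$, and hence of $y'$. Step~3 adds at most $1+2H$ servers in any slot. So $z\le4K\le m$ on light segments.

Start with the mean schedule for the new weights. Its load is at most $y'$. Internal jobs are complete, because every option completes them. Shielded jobs are complete, because no weight in their windows has changed. Large jobs are complete by Step~2.

Remove the exceptional and the small jobs from all light segments. Each exceptional job $j$ gets back its original amount in each light segment $Q$. If $|I_j\cap Q|\ge1$, it uses the servers~(iii). Otherwise $I_j\cap Q$ lies in a border slot, and $j$ runs on the servers~(ii) as in the original mean schedule.

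It remains to give each small job $j$ the amount $a_j$ that it originally had in light segments. Let $c_1$ and $c_2$ be the load of the small jobs in light segments under the old and the new weights. Let $s$ be the profile of the servers~(i). The capacity $c=c_2+s$ is unused, vanishes on heavy segments, and is at most $K$. We apply Lemma~\ref{lem:fluid} with $\mu=s/2$. A small job is not shielded, so $s(I_j)\ge\delta k_j$ and $a_j\le p_j<\mu(I_j)/(2K)$.

Let $U$ be an interval that contains the window of a small job. Then $s(U)\ge\delta\Lambda\ge4H/\delta$. The functions $c_1$ and $c_2$ have the same integral over each group, and at most two groups lie partly in $U$. Therefore
\[
\sum_{j:I_j\subseteq U}a_j\le c_1(U)\le c_2(U)+2H/\delta\le c(U)-\mu(U),
\]
which is condition~(a).
\end{proof}

Next, we show that some choice makes the linear program accurate.

\begin{lemma}\label{lem:choice}
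For some choice of $M$ and the offset, the exceptional jobs have total size at most $4\delta\,\OPT$, and the linear program has value at most $(1+\Oh(\epsilon))\OPT$.
\end{lemma}

\begin{proof}
Choose $i\le1/\delta$ and the offset uniformly at random, and let $M=M_i$. Consider a job whose window meets $\ell$ cells, and let $i_0$ be the first index with $\ell<M_{i_0+1}/2$. If $i<i_0$, then $\ell\ge(\Lambda+2)M$, so the job is long. If $i>i_0$, the job fails to be internal with probability at most $\ell/M_i\le2^{i_0-i}$. Hence it is exceptional with probability at most $2\delta$. The expected number of server-slots of $x^*$ in border slots is at most $2\,\OPT/M_1=2\delta\,\OPT$. So for some choice, this number plus the total size of the exceptional jobs is at most $4\delta\,\OPT$.

Restrict $x^*$ to the segments. If a restriction is not an option, it contains more than $M/(2\delta)$ server-slots. This happens for at most $2\delta\,\OPT/M$ segments, and there we apply Lemma~\ref{lem:round}. We obtain an integral solution of the linear program with value at most $\OPT+\Oh((1+\beta)\delta)\OPT$.
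\end{proof}

\begin{theorem}\label{thm:many}
For normalized instances with $m\ge m_0$, the algorithm above is a polynomial-time $(1+\Oh(\epsilon))$-approximation.
\end{theorem}

\begin{proof}
Feasibility follows from Lemmas~\ref{lem:round} and~\ref{lem:manyfeasible}. Consider the choice from Lemma~\ref{lem:choice}. Since $C$ is convex, $C(y')\le\sum w_{Q,x}C(x)$. The second term of the objective pays for the servers~(ii), except for two server-slots per segment. In a segment where the jobs of~(iii) have total amount $a$, they need at most $3a+2$ server-slots. As $k=\Oh(\delta)\OPT$, the sum of the costs of $z$ on the segments is at most $(1+\Oh(\epsilon))\OPT$.

Step~4 costs $\Oh((1+\beta)M)$ per segment, so it suffices to show that it is applied to $\Oh(\delta\,\OPT/M)$ segments. There are at most $\sum_ty_t/H=\Oh(\delta\,\OPT/M)$ heavy segments. The window of a shielded job meets at most $\delta k_j+2\le2\delta k_j$ light segments. By~(F3), at most $4\delta k$ segments are frozen. A large job has size at least $\delta\Lambda/(4K)=M/\delta$, so there are at most $\delta P/M$ large jobs. In a basic solution, the number of mixed segments is at most the number of preserved sums. This is at most $1+\delta P/M+2\lceil\delta k\rceil$, which is $\Oh(\delta\,\OPT/M)$ because $\OPT\ge m_0\ge M/\delta$.
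\end{proof}

\section{Data centers with few servers}\label{sec:few}

In this section $m<m_0$, so $m$ is bounded by a constant. We use the parameters
\[
\sigma=\frac{\delta}{640},\qquad \gamma=\frac{\sigma}{2m},\qquad D=\gamma^{-2},\qquad B=\frac{4(2D+1)}{\delta},\qquad u=\frac{\sigma}{128n}.
\]
All of them except $u$ are bounded by constants. Let $X=\sum_tx^*_t$, so that $\max\{1,P\}\le X\le\OPT$.

\subsection{Dense and sparse jobs}

Let $\lambda_0$ be the measure that has, for each job $j$, a point mass at $r_j$ equal to $p_j$ rounded up to a multiple of $u$. Let $J_0$ be the set of jobs with $p_j>\gamma\lambda_0(I_j)$. Let $Z$ be the set of times that lie in more than $D$ windows of jobs in $J_0$. The measure $\lambda$ arises from $\lambda_0$ by multiplying the masses in $Z$ by $1/\gamma$. Job $j$ is \emph{dense} if $p_j>\gamma\lambda(I_j)$, and \emph{sparse} otherwise.

\begin{lemma}\label{lem:dense}
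The total mass of $\lambda$ is at most $3X$. Every point in time lies in the windows of at most $2D$ dense jobs.
\end{lemma}

\begin{proof}
The mass of $\lambda_0$ is at most $P+nu\le2X$. Moreover, $D\lambda_0(Z)\le\sum_{j\in J_0}\lambda_0(I_j)\le P/\gamma$, so the multiplication adds at most $P$.

Dense jobs belong to $J_0$, which settles the points outside $Z$. If $I_j\subseteq Z$, then $\lambda(I_j)\ge p_j/\gamma$, so $j$ is sparse. Hence a dense window that meets a component $[a,b)$ of $Z$ contains $b$ or the points just before $a$. There are at most $D$ windows of either kind.
\end{proof}

Let $V(l,r)$ be the total size of the sparse jobs with window in $[l,r)$, and let $R(t)=\lambda([0,t))$. We split every atom at its midpoint into two \emph{pieces}. A \emph{cut} is the midpoint of an atom.

We compute a \emph{reference schedule} that completes all jobs with load at most $m$. We choose it such that all amounts in pieces are multiples of $1/(2g)$. Let $F_j(t)$ be the amount of job $j$ that it processes before time $t$. The dynamic program measures the progress of dense jobs relative to $F_j$. The permitted deviations form the set
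\[
\mathcal B=\bigl\{\pm i\,2^h \;:\; i,h\in\mathbb Z,\ 0\le i\le16mnT^2,\ 1/(32gmnT^2)\le2^h\le P\bigr\},
\]
which has polynomial size.

For the sparse jobs, the dynamic program remembers the capacity that was reserved for them in the past. The precision decreases with the distance from the present. For a multiple $A\ge0$ of $u$, let
\[
G(A)=\bigcup_{h\ge0}\bigl\{a\in2^hu\mathbb Z \;:\; \max\{0,A-2^{h+1}u/\sigma\}\le a\le A\bigr\}.
\]
For $0\le a\le A$, let $\lceil a\rceil_A$ be the smallest element of $G(A)$ that is at least $a$. It exists because $A\in G(A)$.

\begin{lemma}\label{lem:grid}
The set $G(A)$ has $\Oh(\sigma^{-1}\log(2+A/u))$ elements. The value $\lceil a\rceil_A$ is non-decreasing in $a$ and in $A$. It is at most $a+\sigma(A-a)+u$, and the term $u$ can be omitted if $a$ is a multiple of $u$.
\end{lemma}

\begin{proof}
Each $h$ contributes at most $2/\sigma+1$ elements, and it contributes only $0$ if $2^hu>A$. Monotonicity in $A$ follows from $G(A')\cap[0,A]\subseteq G(A)$ for $A\le A'$. Let $h$ be minimal with $A-a\le2^{h+1}u/\sigma$. The first multiple of $2^hu$ that is at least $a$ belongs to $G(A)$. If $h=0$, it exceeds $a$ by less than $u$. If $h>0$, it exceeds $a$ by less than $2^hu<\sigma(A-a)$.
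\end{proof}

\subsection{Algorithm}

The algorithm computes a shortest path in a directed acyclic graph. A vertex, or \emph{state}, consists of
\begin{itemize}
\item a cut $\tau$ and the number of active servers in the slot of $\tau$;
\item for each dense job $j$ with $\tau\in I_j$, a number $b_j\in F_j(\tau)+\mathcal B$;
\item a multiple $\Gamma\in[0,mT]$ of $u$;
\item a non-decreasing map $\varphi:G(R(\tau))\to G(\Gamma)$.
\end{itemize}
We put $b_j=0$ for dense jobs released after $\tau$, and $b_j=p_j$ for dense jobs due before $\tau$. For a release time $l<\tau$, we write $\psi(l)=\varphi(\lceil R(l)\rceil_{R(\tau)})$. The intended meaning is that $b_j$ units of job $j$ are done at time $\tau$, that $\Gamma$ is the capacity reserved for sparse jobs before $\tau$, and that $\psi(l)$ is an upper bound on the capacity reserved before $l$. There is also an initial state with $\tau=0$ and $\Gamma=0$, and a final state with $\tau=T$.

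The number of states is polynomial. By Lemma~\ref{lem:dense}, at most $2D$ numbers $b_j$ are chosen. The domain and the range of $\varphi$ have $\Oh(\log n)$ elements, so there are $2^{\Oh(\log n)}$ non-decreasing maps.

Consider two states at times $\tau<\tau'$ in different slots, and mark the data of the second one by primes. Let $x$ be a profile on the slots from that of $\tau$ to that of $\tau'$. It must agree with both states and have at most $2B+2$ changes. We insert an edge for $x$ if there are a schedule of the dense jobs in $[\tau,\tau')$ and a function $c\ge0$, both constant on pieces, with the following properties. Here $\Gamma(t)=\Gamma+c([\tau,t))$.
\begin{enumerate}[label=(E\arabic*)]
\item The load of the dense jobs plus $c$ is at most $x$. Each dense job $j$ receives at least $b_j'-b_j$ units.
\item The sparse jobs with window in $[\tau,\tau')$ fit into $c$.
\item $V(l,r)+\sigma\lambda([l,r))\le\Gamma(r)-\psi(l)$ for all release times $l<\tau$ and all deadlines $r\in(\tau,\tau')$.
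\item $\Gamma'=\Gamma(\tau')$. For release times $l<\tau$ we have $\psi'(l)\ge\psi(l)$, and for release times $l\in(\tau,\tau')$ we have $\psi'(l)\ge\Gamma(l)$. This condition is omitted if $\tau'=T$.
\end{enumerate}
These conditions form a linear program. The weight of the edge is the part of~\eqref{eq:cost} that belongs to the slots after that of $\tau$, up to and including that of $\tau'$. The initial and the final state have no active server. The algorithm returns the profile of a shortest path between them.

\subsection{Correctness}

\begin{lemma}\label{lem:sound}
The profile of every path from the initial to the final state is feasible.
\end{lemma}

\begin{proof}
Concatenate the schedules and the functions $c$ of the edges. By~(E1), each dense job receives at least its size, and $c\le m$ remains unused. By~(E4), $\Gamma(t)=c([0,t))$ for all $t$, and $\psi(l)\ge\Gamma(l)$ in every state of the path.

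We apply Lemma~\ref{lem:fluid} to the sparse jobs, with $K=m$ and $\mu=\sigma\lambda$. They satisfy $p_j\le\mu(I_j)/(2m)$ by definition. Let $U=[l,r)$ be a union of their windows. If $U$ contains no cut of the path, then~(E2) gives condition~(b). Otherwise, (E3) for the last cut in $U$ gives condition~(a).
\end{proof}

It remains to find a cheap path. Its profile will be $x^*+s$, where $s\ge0$ is an integral profile with few server-slots and $x^*+s\le m$. We say that $s$ \emph{opens} slot $t$ if $s_t\ge1$ or $x^*_t=m$. Given a set of cuts, the \emph{phases} are the intervals into which they divide $[0,T)$. The following lemma shows that one open slot suffices to discretize the progress of one job at one cut.

\begin{lemma}\label{lem:wire}
For every job $j$ and every cut $\tau\in I_j$ there is a slot $t(j,\tau)$ such that the following holds. Take any set of cuts, at most one per slot. Suppose that $s$ opens $t(j,\tau)$ for each of these cuts $\tau$ and each dense job $j$ with $\tau\in I_j$. Then there are numbers $b_j(\tau)\in F_j(\tau)+\mathcal B$ and a schedule with load at most $x^*+s/2$ that completes all sparse jobs and gives each dense job at least $b_j(\tau')-b_j(\tau)$ units in each phase $[\tau,\tau')$. Here $b_j(\tau)=0$ before the window of $j$ and $b_j(\tau)=p_j$ after it.
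\end{lemma}

\begin{proof}
Fix a schedule for $x^*$ whose amounts in pieces are multiples of $1/(2g)$. We describe its difference from the reference schedule by a flow $f$. The network has a node for each piece $e$, and a node $(j,e)$ whenever $e\subseteq I_j$.

If the reference processes more of job $j$ in $e$ than the optimal schedule does, the difference flows from $e$ to $(j,e)$. If it processes less, the difference flows from $(j,e)$ to $e$. Consecutive nodes of the same job are joined by a \emph{wire}. The wire at time $\theta$ carries the difference between $F_j(\theta)$ and the amount that the optimal schedule has processed before $\theta$. It points forward in time if $F_j(\theta)$ is the larger of the two, and backward otherwise.

Flow is conserved at the nodes $(j,e)$. A piece in which the reference has more work has this excess as its \emph{supply}. A piece in which it has less work has a \emph{demand}. Cancelling a directed cycle yields another schedule with the same load, so we may assume that $f$ is acyclic. We discard arcs and nodes without flow.

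Let $\omega_v$ be the inflow plus the supply of node $v$. In topological order, define
\[
\pi_v(t)=\frac1{\omega_v}\Bigl(\sum_{a=(w,v)}f_a\,\pi_w(t)+\text{supply of $v$, if $v$ is a piece of slot $t$}\Bigr).
\]
This is the share of the flow through $v$ that originates in slot $t$, and $\sum_t\pi_v(t)=1$. If the wire of $j$ at $\tau$ carries flow and has tail $v$, let $t(j,\tau)$ be a slot with $\pi_v(t)\ge1/T$. If it carries no flow, any slot will do.

Now let the cuts and $s$ be given. The wires of dense jobs at these cuts are called \emph{critical}. There are at most $nT$ of them. We reduce the flow on each arc $a$ to $f'_a=(1-\rho_a)f_a$. In topological order, put
\[
\rho_v=\frac1{\omega_v}\Bigl(\sum_{a=(w,v)}\rho_af_a+\eta_v\Bigr),
\]
where $\eta_v$ is the supply of $v$ divided by $2m$ if $v$ is a piece of an open slot, and $\eta_v=0$ otherwise. For an arc $a$ leaving $v$ that is not critical, let $\rho_a=\rho_v$. For a critical arc, we choose $\rho_a$ between $(1-\frac1{2nT})\rho_v$ and $\rho_v$, as described next.

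All these numbers lie in $[0,\frac1{2m}]$. Since $(1-\frac1{2nT})^{nT}\ge\frac12$, induction gives $\rho_v\ge\frac1{4m}\sum_{t\text{ open}}\pi_v(t)$. So $\rho_v\ge1/(4mT)$ at the tail of a critical arc $a$, and $f'_a$ can be chosen freely in a subinterval of $[0,f_a]$ of length at least $f_a/(8mnT^2)$. As $1/(2g)\le f_a\le P$, this interval contains an element of $\mathcal B$, and we choose it. Let $b_j(\tau)$ be $F_j(\tau)-f'_a$ if the wire points forward and $F_j(\tau)+f'_a$ if it points backward. For a wire without flow, let $b_j(\tau)=F_j(\tau)$.

Change the reference schedule by the flow $f'$ on the arcs between the nodes $e$ and $(j,e)$. Every amount then lies between its values in the two original schedules, so all rates are in $[0,1]$. At a node $v=(j,e)$, the new inflow is $(1-\rho_v)\omega_v$, and the new outflow is at least this much. Summing over the nodes of job $j$ in a phase shows that a dense job receives at least $b_j(\tau')-b_j(\tau)$ units there. Summing over all its nodes shows that a sparse job receives at least $p_j$ units, and we drop any surplus.

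Finally, consider a piece $e$. Its inflow has decreased by $\rho_e\omega_e-\eta_e$, and its outflow by at most $\rho_e\omega_e$. So its work exceeds that of the optimal schedule by at most $\eta_e$, which is zero unless the slot $t$ of $e$ is open. If $s_t\ge1$, we use $\eta_e\le|e|/2$. If $x^*_t=m$ and $\eta_e>0$, the work is at most that of the reference, which is at most $m|e|$. In all cases the load is at most $x^*+s/2$.
\end{proof}

Next, we choose the cuts and the profile $s$. The extra servers have to provide a margin in every interval that contains a cut.

\begin{lemma}\label{lem:cuts}
There are a set of cuts, at most one per slot, and an integral profile $s\ge0$ with $x^*+s\le m$ and $\sum_ts_t=\Oh(\delta X)$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item The profile $x^*+s$ has at most $2B+2$ changes in each phase.
\item The hypothesis of Lemma~\ref{lem:wire} is satisfied.
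\item Each cut lies in a slot with $s_t\ge1$ and in an atom of length at least $1/(16n)$.
\item If $l$ is a release time, $r$ is a deadline and $U=[l,r)$ contains a cut, then $s(U)\ge\frac\delta8(\lambda+x^*)(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=\delta(\lambda+x^*)$, and let $q_t$ be the $\nu$-measure of the three slots $t-1,t,t+1$. By Lemma~\ref{lem:dense}, $\sum_tq_t\le12\delta X$.

We start with $s=0$ and sweep over $t=1,\dots,T$. As long as $x^*_t+s_t<m$ and $\sum_{i=h}^t(q_i-s_i)>\frac12$ for some $h\le t$, we increase $s_t$ by one. Right after an increase with witness $h$, we have $\sum_{i=h}^ts_i<\sum_{i=h}^tq_i+\frac12<2\sum_{i=h}^tq_i$. Apply this to the last increase, then to the last increase in a slot before its witness, and so on. It follows that the sweep adds at most $2\sum_tq_t$ server-slots. Then we perform the symmetric sweep from right to left. Now $\sum_ts_t\le48\delta X$.

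We claim that whenever $x^*_t+s_t<m$, at this or any later stage, we can increase $s_t$ by one and place a cut in slot $t$ that satisfies (c) and~(d). After the increase, every run of slots that begins or ends with $t$ satisfies $\sum_is_i\ge\sum_iq_i$.

Consider the middle half of slot $t$. Remove the points within distance $1/(32n)$ of a release time or deadline. They have measure at most $1/8$. Also remove the points that lie in a subinterval $U$ of the slot with $\nu(U)>8q_t|U|$. They have measure at most $1/4$, by the one-dimensional Hardy--Littlewood maximal inequality, which follows from~(F3). Let $\theta$ be a remaining point. Its atom has length at least $1/(16n)$, and the cut is the midpoint of this atom.

An interval $[l,r)$ as in~(d) that contains this cut also contains $\theta$. Let $U'$ be its part on one side of $\theta$. If $U'$ lies in slot $t$, then $s(U')\ge q_t|U'|\ge\nu(U')/8$. Otherwise $U'$ consists of at least a quarter of slot $t$, some full slots, and possibly a part of one more slot. Summing over slot $t$ and the full slots gives $s(U')\ge\frac14\sum_is_i\ge\frac14\sum_iq_i\ge\nu(U')/4$. This proves the claim. Later increases of $s$ preserve (c) and~(d).

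Now repeat the following as long as some phase contains at least $2B+3$ changes of $x^*+s$. Take the middle one of these changes. One of the two adjacent slots has fewer than $m$ active servers. Place a cut $\tau$ there by the claim. Then open $t(j,\tau)$ for all dense jobs $j$ with $\tau\in I_j$. If such a slot is not yet open, it has $s_t=0$ and $x^*_t<m$, so one more server is available. By Lemma~\ref{lem:dense}, each cut adds at most $2D+1$ server-slots.

Let $\mathcal C$ be the set of times at which $x^*+s$ has had a change at some stage. Then $|\mathcal C|\le2X+2\sum_ts_t$. From the first cut on, every phase contains at least $B$ points of $\mathcal C$. So the process ends with at most $|\mathcal C|/B$ cuts, no two in the same slot. We obtain
\[
\sum_ts_t\le48\delta X+\frac{2D+1}{B}\,|\mathcal C|\le48\delta X+\frac\delta2\Bigl(X+\sum_ts_t\Bigr),
\]
and hence $\sum_ts_t=\Oh(\delta X)$.
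\end{proof}

\begin{lemma}\label{lem:complete}
The graph contains a path from the initial to the final state whose profile is $x^*+s$.
\end{lemma}

\begin{proof}
Take the cuts and $s$ from Lemma~\ref{lem:cuts}, and the schedule and the numbers $b_j(\tau)$ from Lemma~\ref{lem:wire}. Let $c$ be $x^*+s$ minus the load of the dense jobs. It exceeds the load of the sparse jobs by at least $s/2$. Going from left to right, remove less than $u$ units of $c$ from the piece before each cut $\tau$, so that $\Gamma(\tau):=c([0,\tau))$ becomes a multiple of $u$. By Lemma~\ref{lem:cuts}(c), $c$ still exceeds the load of the sparse jobs by at least $s/4$. Conditions (E1) and (E2) hold.

Let $U=[l,r)$ be as in Lemma~\ref{lem:cuts}(d). Then $s(U)/4\ge\frac\delta{64}(\lambda+x^*+s)(U)$, and $c(U)\ge s(U)/4\ge1/(64n)$. Therefore
\begin{equation}\label{eq:margin}
V(l,r)+10\sigma(\lambda+c)(U)\le c(U)\qquad\text{and}\qquad u\le\sigma c(U).
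\end{equation}

We define the map $\varphi$ at a cut $\tau$. If no job is released before $\tau$, let $\varphi=0$. Otherwise, for $a\in G(R(\tau))$, let $l_a$ be the last release time before $\tau$ with $R(l_a)\le a$, and put $\varphi(a)=\lceil\Gamma(l_a)\rceil_{\Gamma(\tau)}$, where $\Gamma(t)=c([0,t))$. This map is non-decreasing. For a release time $l<\tau$, write $l'=l_a$ with $a=\lceil R(l)\rceil_{R(\tau)}$. Then $l\le l'<\tau$, so $\psi(l)\ge\Gamma(l)$. By Lemma~\ref{lem:grid}, the values $a$, $l'$ and $\psi(l)$ do not decrease when $\tau$ grows. This proves~(E4).

To check~(E3), let $r>\tau$ be a deadline and $U'=[l',r)$. By Lemma~\ref{lem:grid}, $\lambda([l,l'))\le a-R(l)\le\sigma\lambda([l,r))$, which implies $\lambda([l,l'))\le2\sigma\lambda(U')$. The jobs released in $[l,l')$ have total size at most $\lambda([l,l'))$. Hence
\[
V(l,r)+\sigma\lambda([l,r))\le V(l',r)+4\sigma\lambda(U').
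\]
On the other hand, Lemma~\ref{lem:grid} and~\eqref{eq:margin} give $\psi(l)\le\Gamma(l')+\sigma c(U')+u\le\Gamma(l')+2\sigma c(U')$. So $\Gamma(r)-\psi(l)\ge(1-2\sigma)c(U')$. Now (E3) follows from~\eqref{eq:margin} for $U'$. By Lemma~\ref{lem:cuts}(a), all required edges exist.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:ptas}
For every fixed $\epsilon>0$, there is a polynomial-time algorithm that computes a feasible profile of cost at most $(1+\epsilon)\OPT$. The number of servers is part of the input.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal}, we may assume that the instance is normalized. If $m\ge m_0$, we use Theorem~\ref{thm:many}. Otherwise we use the shortest path. Its profile is feasible by Lemma~\ref{lem:sound}. By Lemmas~\ref{lem:cuts} and~\ref{lem:complete}, its cost is at most $\OPT+(1+\beta)\Oh(\delta X)=(1+\Oh(\epsilon))\OPT$. Rescaling $\epsilon$ completes the proof.
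\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we show that Theorem~\ref{thm:ptas} cannot be improved to an exact algorithm or to a fully polynomial scheme, unless $\mathrm P=\mathrm{NP}$. Both reductions start from the NP-complete problem \textsc{Partition}~\cite{Karp}: given positive integers $a_1,\dots,a_k$ with sum $2A$, is there a set $S$ with $\sum_{i\in S}a_i=A$? A job is \emph{rigid} if its size equals the length of its window. Both instances contain two \emph{global} jobs whose window is the whole horizon.

\subsection{Two servers}

\begin{theorem}\label{thm:np}
The problem is NP-hard, even if $m=2$ and $\beta=1$.
\end{theorem}

\begin{proof}
Let $W=5A+1$. A \emph{separator} is a slot that is occupied by two rigid jobs. The horizon starts with a separator. For each $i$, it continues with the following intervals:
\begin{itemize}
\item $E_i$ of length $a_i$ with no rigid job, $L_i$ of length $W$ with one rigid job, and a separator;
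\item $R_i$ of length $W$ with one rigid job, $E'_i$ of length $2a_i$ with one rigid job, and a separator.
\end{itemize}
A \emph{local} job of size $W$ has the window from the start of $L_i$ to the end of $R_i$. The global jobs have sizes $A$ and $4A$.

Since $\beta=1$, switching off an idle server for one slot never increases the cost. So $\OPT$ equals $P$ plus the minimum number of power-ups of a profile without idle servers. We claim that $k+2$ power-ups suffice if and only if a partition exists.

Let $S$ be a partition. For $i\in S$, run both global jobs in $E_i$ and the local job in $L_i$. For $i\notin S$, run the larger global job in $E_i$ and $E_i'$, and the local job in $R_i$. The global jobs receive $A$ and $4A$ units. There are two power-ups at the start and one for each $i$.

Conversely, between two consecutive separators the number of power-ups is at least 2 minus the smallest load. The intervals $L_i$ and $R_i$ cannot both have load~2 throughout, because $2W>W+5A$. So each $i$ causes at least one power-up. If it causes exactly one, there are two cases. Either $E_i\cup L_i$ has load~2 throughout, or $R_i\cup E'_i$ has load~2 and $E_i$ has load at least~1 throughout. Let $S$ be the set of indices of the first kind. Both global jobs run throughout $E_i$ for $i\in S$, so $\sum_{i\in S}a_i\le A$. Their total work is at least $\sum_{i\in S}2a_i+\sum_{i\notin S}3a_i=6A-\sum_{i\in S}a_i$. As it equals $5A$, we get $\sum_{i\in S}a_i\ge A$.
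\end{proof}

\subsection{Three or more servers}

\begin{theorem}\label{thm:fptas}
Let $m\ge3$. Unless $\mathrm P=\mathrm{NP}$, there is no $(1+\epsilon)$-approximation whose running time is polynomial in the input length and $1/\epsilon$.
\end{theorem}

\begin{proof}
Let $\beta=100kA$, $T=4k\beta$ and $o_i=4(i-1)\beta$. For each $i$, there are two rigid jobs with window $E_i=[o_i,o_i+a_i)$ and one rigid job with window $E'_i=[o_i+2\beta,o_i+2\beta+2a_i)$. There is also a local job of size $6A$ with window $W_i=[o_i,o_i+3\beta)$. The global jobs have sizes $T-A$ and $T-4A$. So they may pause for $A$ and $4A$ slots, respectively. Let $C_0=2T+(k+2)\beta$.

Let $S$ be a partition. Keep two servers active all the time. For $i\in S$, both global jobs pause in $E_i$, and a third server is active in $E'_i$. For $i\notin S$, the second global job pauses in $E_i$ and $E'_i$, and a third server is active in $E_i$. In both cases the third server stays active for $6A$ more slots to process the local job. The pauses have total lengths $A$ and $4A$. The cost is at most $C_0+10kA=C_0+\beta/10$.

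Conversely, let $x$ be feasible with $C(x)<C_0+\beta/2$. Call $\{t:x_t\ge h\}$ the $h$-th \emph{layer}. The cost of $x$ is the sum, over all layers, of the number of slots plus $\beta$ times the number of maximal runs. Because of the global jobs, the first two layers cost at least $2T-5A+2\beta$. So the higher layers together cost less than $(k+1)\beta$.

A layer that contains $q$ slots at mutual distance at least $\beta$ costs at least $q\beta$. The third layer meets every $W_i$, since the global jobs and the local job need more than $2|W_i|$ units there. Hence the fourth layer is empty, and for no $i$ does the third layer meet both $E_i$ and $E'_i$.

Let $S$ be the set of all $i$ for which the third layer misses $E_i$. For $i\in S$, both global jobs pause throughout $E_i$, so $\sum_{i\in S}a_i\le A$. For $i\notin S$, at least one of them pauses in each slot of $E_i\cup E_i'$. Thus $6A-\sum_{i\in S}a_i\le5A$, and $S$ is a partition.

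Since $C_0+\beta/10\le12k\beta$, an approximation with $\epsilon=1/(40k)$ decides \textsc{Partition}.
\end{proof}

\section{Summary}

We studied right-sizing of a homogeneous data center whose jobs have release times and deadlines. The problem admits a polynomial-time approximation scheme for any number of servers. It is NP-hard from two servers on, and from three servers on it has no fully polynomial scheme unless $\mathrm P=\mathrm{NP}$. The degree of the polynomial in our running time grows very quickly with $1/\epsilon$, and we made no attempt to optimize it. We leave open whether a running time of the form $f(\epsilon)$ times a fixed polynomial is possible, and whether the problem is strongly NP-hard.

\appendix
\section{Variables and notation}

\begin{center}\small
\begin{tabular}{|l|p{12.2cm}|}
\hline
\textbf{Variable} & \textbf{Description}\\ \hline
$m,\ n,\ T,\ \beta$ & Numbers of servers, jobs and slots; switching cost.\\
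$I_j,\ p_j,\ P$ & Window and size of job $j$; total size.\\
$C(x),\ x^*,\ X$ & Cost of a profile; optimal profile; its number of server-slots.\\
$\delta,\ g$ & $\delta=\epsilon^2$; normalized job data are multiples of $1/g$.\\
$M,\ H,\ \Lambda$ & Cells per segment; thresholds for heavy segments and long jobs.\\
$y,\ y',\ z$ & Mean profile before and after Step~2; profile after Step~3.\\
$\lambda,\ R(t)$ & Measure that defines dense and sparse jobs; its mass before time $t$.\\
$V(l,r)$ & Total size of the sparse jobs with window in $[l,r)$.\\
$F_j,\ b_j,\ \mathcal B$ & Progress of job $j$ in the reference schedule and in a state; permitted deviations.\\
$c,\ \Gamma,\ \psi$ & Capacity reserved for sparse jobs; its integral; stored upper bounds.\\
$G(A),\ \lceil a\rceil_A$ & Checkpoints below $A$; smallest checkpoint that is at least $a$.\\
$s$ & Extra servers that provide a margin.\\ \hline
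\end{tabular}
\end{center}

\end{document}
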